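\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Dbar}{\overline{D}}

\title[Approximate unimodality and counting for hypergraph colorings]{Approximate Unimodality and Approximate Counting for Hypergraph Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, chromatic polynomial, $f$-vector, unimodality, Lorentzian polynomial, approximate counting}
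\subjclass[2020]{05C31, 05C65, 05A20, 05A18, 68W20}

\begin{document}

\begin{abstract}
Let $a_k$ be the number of partitions of a hypergraph on $n$ vertices into $k$ independent sets. These numbers are the coefficients of the chromatic polynomial in factorial form. Their unimodality is an old open problem even for graphs, and log-concavity can fail by an exponential factor. We prove that, for every hypergraph, $(a_k)$ agrees up to a factor $O(n^{11})$ with a unimodal sequence which is log-concave from its peak on. The $f$-vector of the chromatic polynomial is also unimodal up to a polynomial factor. Moreover, we give a fully polynomial randomized approximation scheme for $\sum_k a_k$, for each $a_k$ from the peak on, and for the number of $q$-colorings for each $q$ from the peak on. No assumption is made on degrees or edge sizes. The results come from a sum of squares identity, which also attaches a Lorentzian polynomial to every hypergraph.
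\end{abstract}

\maketitle

\section{Introduction}

Wilf \cite{Wilf} asked which polynomials are chromatic. For graphs, strong necessary conditions have come from geometry. Hersh and Swartz \cite{HershSwartz} derived inequalities from a convex ear decomposition of Steingr\'{i}msson's coloring complex \cite{Steingrimsson}, and Huh \cite{Huh} proved that the absolute values of the ordinary coefficients are log-concave. Breuer, Dall and Kubitzke \cite{BDK} showed that the structure behind the first of these results is lost for hypergraphs: the coloring complex need not be Cohen-Macaulay or partitionable, and its $h$-vector can have negative entries. They bounded the $f$-vector of the chromatic polynomial by inclusion-exclusion. This leaves the question whether the coefficients of a hypergraph chromatic polynomial have any general shape.

The natural coefficients to consider are those of the factorial form
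\[
 \chi_H(q)=\sum_{k=1}^n a_k\, q(q-1)\cdots(q-k+1).
\]
Here $a_k$ counts the partitions of the $n$ vertices of $H$ into $k$ independent sets, and the $f$-vector of \cite{BDK} has the entries $f_i=i!\,a_i+(i+1)!\,a_{i+1}$. For graphs, the question whether $(a_k)$ is unimodal goes back to Read \cite{Read} and was studied by Chv\'atal \cite{Chvatal} and Brenti \cite{Brenti}. The answer is positive for several special classes. For instance, if no three vertices are independent, then the $a_k$ count matchings in the complement and the Heilmann-Lieb theorem \cite{HeilmannLieb} applies. In general, the usual route through log-concavity is closed. Seymour \cite{Seymour} found graphs for which $\chi(5)\chi(7)/\chi(6)^2$, and hence also $a_5a_7/a_6^2$, is exponentially large in $n$. For positive results on the log-concavity of the values $\chi(q)$ of graphs, see \cite{Fadnavis,ZhangDong}. As far as we know, no earlier result excludes an exponentially deep valley in $(a_k)$, even for graphs.

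In this paper, we show that for every hypergraph
\begin{equation}\label{eq:intro}
 a_j\geq \frac{\min(a_i,a_l)}{2\cdot 10^5\,n^{11}}\qquad\text{whenever } i<j<l.
\end{equation}
More precisely, let $m$ be the median number of blocks of a uniformly random partition into independent sets. Up to the factor in \eqref{eq:intro}, the sequence $(a_k)$ increases until $m$ and is decreasing and log-concave from $m$ on. If two indices lie on the same side of $m$ and are at least $C\sqrt n\,(\log n)^{3/2}$ apart, then the inequality predicted by unimodality holds without any factor. We do not prove exact unimodality, which remains open.

The same method shows that a large part of the chromatic polynomial can be approximated efficiently. We obtain a fully polynomial randomized approximation scheme (FPRAS) for the total number of partitions into independent sets, for $a_k$ when $k\geq m$, and for $\chi_H(q)$ when $q\geq m$. The algorithm only needs an oracle for independence. It therefore counts the partitions of the vertex set of any simplicial complex into faces, and the partitions of any graph into cliques. For one-dimensional complexes this is the problem of counting matchings, which was solved by Jerrum and Sinclair \cite{JerrumSinclair}. Clique covers of random graphs were treated by Dixit and F\"urer \cite{DixitFurer}. The classical schemes for colorings of graphs \cite{Jerrum,Vigoda} need $q$ to exceed a multiple of the maximum degree. Our condition is more restrictive than this for sparse graphs, but it can hold far below the maximum degree for dense ones.

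Our main tool is an inequality of Brascamp-Lieb type \cite{BrascampLieb} for the variance of a function of a random partition. We derive it from an identity of Bochner type by a standard duality argument, cf.\ \cite{HelfferSjostrand}. Such identities were developed for jump processes by Boudou, Caputo, Dai Pra and Posta \cite{BCDP}, and Chen, Chen, Yin and Zhang \cite{CCYZ} used related ideas for matchings and the hard-core model. These works use Markov generators. The new ingredient here is a signed operator built from the M\"obius function of the partition lattice. With this choice all terms in the identity are squares with non-negative coefficients, whatever the hypergraph is.

The plan of the paper is the following. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:variance} we prove the variance inequality (Theorem~\ref{thm:variance}) and obtain a Lorentzian polynomial from it (Theorem~\ref{thm:lorentzian}). Section~\ref{sec:iso} contains an isoperimetric inequality for partitions into independent sets (Theorem~\ref{thm:iso}). We apply it to the coefficients and the $f$-vector in Section~\ref{sec:coefficients} (Theorems~\ref{thm:unimodal} and \ref{thm:distant}, Corollary~\ref{cor:fvector}), and to approximate counting in Section~\ref{sec:algorithm} (Theorem~\ref{thm:fpras}).

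\section{Basic definitions and preliminaries}\label{sec:prelim}

This section collects the notation and the elementary facts used later. We write $\log$ for the logarithm to base $2$ and $(q)_k=q(q-1)\cdots(q-k+1)$.

\subsection{Hypergraphs}
Throughout, $H=(V,E)$ is a hypergraph with $n\geq2$ vertices whose edges have at least two elements. We fix a linear order on $V$. A set of vertices is \emph{independent} if it contains no edge. We will only use that singletons are independent and that subsets of independent sets are independent. A coloring is \emph{proper} if no edge is monochromatic, and $\chi_H(q)$ is the number of proper colorings with $q$ available colors.

A partition is regarded as the set of its blocks. For $W\subseteq V$ let $\Pi(W)$ be the set of all partitions of $W$, and let $\Pa(W)$ be the set of \emph{proper partitions}, i.e., those with independent blocks. For $W=\emptyset$ both sets consist of the empty partition. If $W$ is independent, then $\Pa(W)=\Pi(W)$. For $0\leq k\leq n$ let $a_k$ be the number of $\pi\in\Pa(V)$ with $|\pi|=k$. Then $\chi_H(q)=\sum_k a_k(q)_k$, and we put
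\[
 \sigma(t)=\sum_{k}a_kt^k.
\]
To \emph{detach} a vertex $v$ from its block $B$ means to replace $B$ by $\{v\}$ and $B\setminus\{v\}$; if $B=\{v\}$, nothing happens.

\subsection{Random proper partitions}
For $t\geq1$ let $\PP_t$ be the probability measure on $\Pa(V)$ given by $\PP_t(\pi)=t^{|\pi|}/\sigma(t)$. We write $\EE_t$ and $\Var_t$ for expectation and variance, and $K(\pi)=|\pi|$. Since $K\leq n$,
\begin{equation}\label{eq:compare}
 e^{-1}\leq \PP_{t'}(\pi)/\PP_t(\pi)\leq e\qquad\text{if } t\leq t'\leq(1+1/n)\,t.
\end{equation}
Let $m=m(H)$ be the least integer with $\PP_1(K\leq m)\geq1/2$. Thus $\PP_1(K\geq m)>1/2$.

Large blocks are rare because they can be split in many ways.

\begin{lemma}\label{lem:split}
For $t\geq1$ and every integer $j$,
\[
 \EE_t\Big[\one_{K<j}\sum_{B\in\pi}2^{|B|}\Big]\leq2n^2\,\PP_t(K\leq j),\qquad
 \EE_t\Big[\one_{K<j}\sum_{B\in\pi}|B|^2\Big]\leq5n\log n\;\PP_t(K\leq j).
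\]
\end{lemma}

\begin{proof}
There are $\sum_{B\in\pi}(2^{|B|-1}-1)$ ways to split one block of $\pi$ into two. The result is proper, has one more block, and has probability at least $\PP_t(\pi)$. Each partition arises in this way at most $\binom n2$ times. Hence the first expectation is at most $\big(2\binom n2+2n\big)\PP_t(K\leq j)$. The second bound follows from the first, because $|B|^2\leq4|B|\log n+2^{|B|}/n^2$.
\end{proof}

\subsection{Permutations and the partition lattice}
Let $S$ be a set with $s$ elements. For $\alpha\in\Pi(S)$ put
\[
 \mu(\alpha)=\prod_{B\in\alpha}(-1)^{|B|-1}(|B|-1)!\,.
\]
This is the M\"obius function of the partition lattice between the partition $\hat0_S$ into singletons and $\alpha$. The number of permutations of $S$ whose cycles are the blocks of $\alpha$ is $|\mu(\alpha)|$, and their common sign is the sign of $\mu(\alpha)$. So $p(\alpha)=|\mu(\alpha)|/s!$ is the law of the cycle partition of a uniformly random permutation. We use the following standard facts.
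\begin{itemize}
\item[(P1)] If $s\geq2$, then $\sum_{\alpha\in\Pi(S)}\mu(\alpha)=0$.
\item[(P2)] $\sum_{\alpha\in\Pi(S)}|\mu(\alpha)|\,x^{|\alpha|}=x^{(s)}$, where $x^{(s)}=x(x+1)\cdots(x+s-1)$.
\item[(P3)] If $s\geq2$, then the number $\fix(\alpha)$ of singleton blocks has mean $1$ and variance $1$ under $p$.
\item[(P4)] If $\alpha$ has law $p$ on $\Pi(S)$ and $U\subseteq S$, then the partition induced by $\alpha$ on $U$ has law $p$ on $\Pi(U)$.
\end{itemize}

\section{A variance inequality for proper partitions}\label{sec:variance}

In this section we fix $t\geq1$ and bound the variance of an arbitrary function on $\Pa(V)$. For $W\subseteq V$ let $L(W)$ be the space of real functions on $\Pa(W)$ with the inner product
\[
 \langle f,g\rangle=\sum_{\pi\in\Pa(W)}t^{|\pi|}f(\pi)g(\pi).
\]
The letters $S$, $S'$ and $U$ denote independent sets, and sums over them run over independent sets only.

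\subsection{M\"obius operators}

\begin{definition}
For $S\subseteq W$ define $D_S,\Dbar_S\colon L(W)\to L(W\setminus S)$ by
\[
 (D_Sf)(\rho)=\sum_{\alpha\in\Pi(S)}\mu(\alpha)f(\rho\cup\alpha),\qquad
 (\Dbar_Sf)(\rho)=(-1)^{|S|}\sum_{\alpha\in\Pi(S)}|\mu(\alpha)|\,f(\rho\cup\alpha).
\]
\end{definition}

These operators are well defined because every partition of $S$ is proper. Both are the identity for $S=\emptyset$. If $S$ and $S'$ are disjoint, then $D_SD_{S'}=D_{S'}D_S$. The adjoint of $D_S$ is given by
\begin{equation}\label{eq:adjoint}
 (D_S^*g)(\pi)=\mu(\alpha)\,t^{-|\alpha|}\,g(\pi\setminus\alpha)
\end{equation}
if $S$ is the union of a set of blocks $\alpha\subseteq\pi$, and by $(D_S^*g)(\pi)=0$ otherwise.

\begin{lemma}\label{lem:operators}
\begin{itemize}
\item[(i)] A function $f\in L(V)$ is constant if and only if $D_Sf=0$ for all $S$ with $|S|\geq2$.
\item[(ii)] If $S\neq\emptyset$, then $\sum_{U\subseteq S}D_{S\setminus U}\Dbar_U=0$.
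\end{itemize}
\end{lemma}

\begin{proof}
(i) Constants are annihilated by (P1). For the converse we may assume $f(\hat0_V)=0$. If $\pi$ has a block $S$ with $|S|\geq2$, then the equation $(D_Sf)(\pi\setminus\{S\})=0$ expresses $f(\pi)$ as a linear combination of values of $f$ at strictly finer partitions. So $f=0$ by induction.

(ii) For $\beta\in\Pi(U)$ we have $(-1)^{|U|}|\mu(\beta)|=(-1)^{|\beta|}\mu(\beta)$. Since $\mu$ is a product over blocks, the coefficient of $f(\rho\cup\alpha)$ in the sum is $\mu(\alpha)\sum_{\beta\subseteq\alpha}(-1)^{|\beta|}=0$.
\end{proof}

\subsection{A sum of squares identity}
For $s\geq1$ define $c_s$ and $\gamma_s$ by
\[
 c_s=\sum_{\tau\in\Pi(\{1,\ldots,s\})}(-1)^{|\tau|-1}\,t^{-|\tau|}\,\mu(\tau)^2=\frac{(s-1)!^2}{t}\,\gamma_s.
\]

\begin{proposition}\label{prop:identity}
Let $g_S\in L(V\setminus S)$ be given for every $S$, and put
\[
 \Phi_U=\sum_{S\supseteq U}D^*_{S\setminus U}\,g_S\in L(V\setminus U).
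\]
Then
\[
 \|\Phi_\emptyset\|^2=\sum_{S\cap S'=\emptyset}\langle D_{S'}g_S,\,D_Sg_{S'}\rangle+\sum_{U\neq\emptyset}c_{|U|}\,\|\Phi_U\|^2,
\]
where the first sum runs over ordered pairs.
\end{proposition}

\begin{proof}
Set $g_W=0$ and $\Phi_W=0$ if $W$ is not independent. Fix $\pi\in\Pa(V)$. For $\alpha\subseteq\pi$ let $\bigcup\alpha$ be the union of its blocks, and put
\[
 G(\alpha)=\mu(\alpha)\,t^{-|\alpha|}\,g_{\bigcup\alpha}(\pi\setminus\alpha).
\]
Since $\mu$ is a product over blocks, \eqref{eq:adjoint} gives, for every $\tau\subseteq\pi$,
\[
 \sum_{\tau\subseteq\alpha\subseteq\pi}G(\alpha)=\mu(\tau)\,t^{-|\tau|}\,\Phi_{\bigcup\tau}(\pi\setminus\tau).
\]
The sum $\sum_{\tau\subseteq\alpha\cap\alpha'}(-1)^{|\tau|}$ equals $1$ if $\alpha\cap\alpha'=\emptyset$ and $0$ otherwise. Therefore
\[
 \sum_{\substack{\alpha,\alpha'\subseteq\pi\\ \alpha\cap\alpha'=\emptyset}}G(\alpha)G(\alpha')
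 =\sum_{\tau\subseteq\pi}(-1)^{|\tau|}\mu(\tau)^2\,t^{-2|\tau|}\,\Phi_{\bigcup\tau}(\pi\setminus\tau)^2.
\]
Multiply by $t^{|\pi|}$ and sum over $\pi$. On the left, write $\pi=\rho\cup\alpha\cup\alpha'$ with $\alpha\in\Pi(S)$ and $\alpha'\in\Pi(S')$. The summand becomes
\[
 t^{|\rho|}\mu(\alpha)\mu(\alpha')\,g_S(\rho\cup\alpha')\,g_{S'}(\rho\cup\alpha),
\]
and summing over $\rho,\alpha,\alpha'$ gives $\langle D_{S'}g_S,D_Sg_{S'}\rangle$. On the right, write $\pi=\rho\cup\tau$ and $U=\bigcup\tau$. For independent $U$, the partition $\tau$ runs through all of $\Pi(U)$, whatever $\rho\in\Pa(V\setminus U)$ is. So the right-hand side becomes $\|\Phi_\emptyset\|^2-\sum_{U\neq\emptyset}c_{|U|}\|\Phi_U\|^2$.
\end{proof}

The coefficients $c_s$ do not depend on $H$. The assumption $t\geq1$ is exactly what makes them non-negative.

\begin{lemma}\label{lem:gamma}
We have $\gamma_1=1$, $\gamma_2=1-1/t$, and $\gamma_s\geq\max(1/4,\,1-1/t)$ for $s\geq3$.
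\end{lemma}

\begin{proof}
Sort the partitions $\tau$ by the number $i$ of elements outside the block containing $1$. This gives
\[
 t\,c_s=(s-1)!^2-\sum_{i=1}^{s-1}\binom{s-1}{i}(s-1-i)!^2\,c_i,
 \qquad\text{that is,}\qquad
 \gamma_s=1-\frac1t\sum_{i=1}^{s-1}\frac{\gamma_i}{i^2\binom{s-1}{i}}.
\]
The values of $\gamma_1$ and $\gamma_2$ follow. For $1\leq i\leq r$ we have $i\binom ri\geq r$. Hence, for $r\geq2$,
\[
 \sum_{i=1}^r\frac1{i^2\binom ri}\leq\frac1r\sum_{i=1}^r\frac1i\leq\frac34.
\]
By induction, $1-\frac{3}{4t}\leq\gamma_s\leq1$ for all $s\geq3$.
\end{proof}

\subsection{The variance inequality}

\begin{definition}
A family of functions $\Psi_U\in L(V\setminus U)$, $U\neq\emptyset$, \emph{represents} $f\in L(V)$ if
\[
 \sum_{\emptyset\neq U\subseteq S}D_{S\setminus U}\Psi_U=D_Sf\qquad\text{for all $S$ with }|S|\geq2.
\]
\end{definition}

\begin{theorem}\label{thm:variance}
If $(\Psi_U)$ represents $f$, then
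\[
 \Var_t f\leq\EE_t\sum_{B\in\pi}\frac{\Psi_B(\pi\setminus\{B\})^2}{\gamma_{|B|}\,(|B|-1)!^2}.
\]
For $t=1$ we assume here that $\Psi_U=0$ whenever $|U|=2$, and we omit the blocks of size $2$ from the sum.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:operators}(i), the kernel of the self-adjoint operator $\sum_{|S|\geq2}D_S^*D_S$ on $L(V)$ consists of the constants. The function $f_0=f-\EE_tf$ is orthogonal to the constants, so there is $u\in L(V)$ with
\[
 \sum_{|S|\geq2}D_S^*D_Su=f_0.
\]
Apply Proposition~\ref{prop:identity} with $g_S=D_Su$ for $|S|\geq2$ and $g_S=0$ otherwise. Then $\Phi_\emptyset=f_0$. Each term $\langle D_{S'}g_S,D_Sg_{S'}\rangle$ is zero or equals $\|D_SD_{S'}u\|^2$. Thus
\[
 \sum_{U\neq\emptyset}c_{|U|}\|\Phi_U\|^2\leq\|f_0\|^2.
\]
On the other hand,
\[
 \|f_0\|^2=\langle f,f_0\rangle=\sum_{|S|\geq2}\langle D_Sf,g_S\rangle
 =\sum_{U\neq\emptyset}\,\sum_{S\supseteq U}\langle D_{S\setminus U}\Psi_U,g_S\rangle
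 =\sum_{U\neq\emptyset}\langle\Psi_U,\Phi_U\rangle.
\]
By Lemma~\ref{lem:gamma} all $c_s$ are non-negative, and $\Psi_U=0$ if $c_{|U|}=0$. So the Cauchy-Schwarz inequality yields $\|f_0\|^2\leq\sum_U\|\Psi_U\|^2/c_{|U|}$, where the sum is over the non-empty $U$ with $c_{|U|}>0$. It remains to note that $\|f_0\|^2=\sigma(t)\Var_tf$ and
\[
 \|\Psi_U\|^2=\frac{\sigma(t)}{t}\,\EE_t\big[\one_{U\in\pi}\,\Psi_U(\pi\setminus\{U\})^2\big].\qedhere
\]
\end{proof}

Every function has many representations.

\begin{lemma}\label{lem:represent}
Let $f\in L(V)$, and choose any $h_v\in L(V\setminus\{v\})$ for $v\in V$. Then $f$ is represented by
\[
 \Psi_U=-\Dbar_Uf-\sum_{v\in U}\Dbar_{U\setminus\{v\}}h_v.
\]
\end{lemma}

\begin{proof}
Let $|S|\geq2$. By Lemma~\ref{lem:operators}(ii), the first terms contribute $D_Sf$ to $\sum_{\emptyset\neq U\subseteq S}D_{S\setminus U}\Psi_U$. By the same lemma for the non-empty set $S\setminus\{v\}$, the terms containing $h_v$ contribute $0$.
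\end{proof}

\subsection{Sums over blocks and a Lorentzian polynomial}
We first apply Theorem~\ref{thm:variance} to additive functions.

\begin{corollary}\label{cor:additive}
Let $\varphi$ be a real function on the non-empty independent sets. If $t=1$, assume that $\varphi$ vanishes on sets of size $2$, and omit these sets below. Then
\[
 \Var_t\sum_{B\in\pi}\varphi(B)\leq\EE_t\sum_{B\in\pi}\frac{\varphi(B)^2}{\gamma_{|B|}}.
\]
In particular, $\Var_tK\leq\frac t{t-1}\,\EE_tK$ for $t>1$.
\end{corollary}

\begin{proof}
Let $f(\pi)=\sum_{B\in\pi}\varphi(B)$ and $|S|\geq2$. By (P1),
\[
 D_Sf=\sum_{\alpha\in\Pi(S)}\mu(\alpha)\sum_{U\in\alpha}\varphi(U)
 =\sum_{\emptyset\neq U\subseteq S}\mu(\{U\})\,\varphi(U)\sum_{\beta\in\Pi(S\setminus U)}\mu(\beta).
\]
So the constant functions $\Psi_U=\mu(\{U\})\varphi(U)$ represent $f$, and Theorem~\ref{thm:variance} applies. For the last statement take $\varphi=1$ and use Lemma~\ref{lem:gamma}.
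\end{proof}

By \cite[Theorem 2.25]{BrandenHuh}, a homogeneous polynomial of degree $n$ with non-negative coefficients is \emph{Lorentzian} if and only if its support is M-convex and the Hessian of each partial derivative of order $n-2$ has at most one positive eigenvalue. Put $b(W)=|\Pa(W)|$.

\begin{theorem}\label{thm:lorentzian}
For every hypergraph and all $x\in\RR^V$,
\begin{equation}\label{eq:hessian}
 b(V)\sum_{v\neq w}b(V\setminus\{v,w\})\,x_vx_w\leq\Big(\sum_{v}b(V\setminus\{v\})\,x_v\Big)^2,
\end{equation}
where the first sum runs over ordered pairs. Moreover, the following polynomial is Lorentzian:
\[
 \sum_{W\subseteq V}b(W)\,\frac{y_0^{|W|}}{|W|!}\prod_{v\in V\setminus W}y_v.
\]
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:additive} with $t=1$, $\varphi(\{v\})=x_v$, and $\varphi=0$ on larger sets. The probability that all vertices of a given set $W$ are singleton blocks is $b(V\setminus W)/b(V)$. Since $\gamma_1=1$, the diagonal terms cancel, and \eqref{eq:hessian} remains.

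The support of the polynomial consists of all exponent vectors of degree $n$ which are square-free in the variables $y_v$, $v\in V$, and this set is M-convex. Each non-zero partial derivative of order $n-2$ has the form
\[
 \tfrac12\,b(W)\,y_0^2+\sum_{v\in W}b(W\setminus\{v\})\,y_0y_v+\tfrac12\sum_{v\neq w\in W}b(W\setminus\{v,w\})\,y_vy_w
\]
with $|W|\geq2$. By \eqref{eq:hessian} for the hypergraph induced on $W$, the Schur complement of the entry $b(W)$ in its Hessian is negative semidefinite.
\end{proof}

For a hypergraph without edges and $x=(1,\ldots,1)$, inequality \eqref{eq:hessian} is the result of Bender and Canfield \cite{BenderCanfield} that the Bell numbers divided by factorials are log-concave. In general it gives exact quadratic constraints on the chromatic polynomial, which may be compared with Seymour's examples.

\begin{corollary}
Let $Z$ be a Poisson random variable with mean $1$, and put $Q(q)=\EE\,\chi_H(q+Z)$. Then $Q(q-1)\,Q(q+1)\leq(1+1/q)\,Q(q)^2$ for all integers $q\geq1$.
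\end{corollary}

\begin{proof}
Let $H_q$ be the disjoint union of $H$ and a complete graph on $q$ vertices. It has $\sum_ka_k\sum_i\binom ki(q)_i$ proper partitions. This number equals $Q(q)$, because $(q+Z)_k=\sum_i\binom ki(q)_i(Z)_{k-i}$ and $\EE(Z)_r=1$ for all $r$. Now apply \eqref{eq:hessian} to $H_{q+1}$, where $x$ is the indicator vector of the added vertices.
\end{proof}

\section{An isoperimetric inequality}\label{sec:iso}

For $A\subseteq\Pa(V)$ let $\partial A$ be the set of all $\pi\in\Pa(V)$ with the following property: detaching some vertex gives a partition $\pi'$ such that exactly one of $\pi,\pi'$ lies in $A$. The goal of this section is to show that $\partial A$ cannot be small unless $A$ or its complement $A^c$ is small.

\begin{theorem}\label{thm:iso}
Let $t\geq1$ and $A\subseteq\Pa(V)$, and let $j$ be an integer such that $K\leq j$ on $\partial A$. Then
\[
 \PP_t(A)^2\,\PP_t(A^c)^2\leq5000\,n^{11}\;\PP_t(\partial A)\;\PP_t(K\leq j).
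\]
\end{theorem}

The choice $j=n$ is always allowed. Smaller values of $j$ will let us treat levels whose probability is exponentially small.

\subsection{Dissolving a block}
Let $S\neq\emptyset$ and $0\leq i<|S|$. Choose a partition of $S$ with law $p$ and detach the $i$ smallest vertices of $S$. Let $p_i$ be the law of the result, which is $\hat0_S$ when $i=|S|-1$. For $\alpha\in\Pi(S)$ put $\omega(\alpha)=\sum_{i=0}^{|S|-1}p_i(\alpha)$. Then
\begin{equation}\label{eq:omega}
 \sum_{\alpha\in\Pi(S)}\omega(\alpha)=|S|,\qquad\text{and}\qquad
 \omega(\alpha)\leq n\,\omega(\beta)\quad\text{if }\emptyset\neq\beta\subseteq\alpha.
\end{equation}
For the inequality, note that $p_i(\alpha)$ is at most the probability that the partition induced on $\bigcup\beta$ is $\beta$. By (P4), this probability equals $p_{i'}(\beta)$ for some $i'$.

For a proper partition $\pi$ of any subset of $V$, let $\mathcal M(\pi)$ be the set of non-empty $\alpha\subseteq\pi$ whose union is independent, and put
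\[
 N(\pi)=\sum_{\alpha\in\mathcal M(\pi)}\omega(\alpha)\,t^{1-|\alpha|}.
\]
Merging the blocks of $\alpha$ into a single block $B$ shows that, for any function $F$,
\begin{equation}\label{eq:merge}
 \EE_t\sum_{\alpha\in\mathcal M(\pi)}\omega(\alpha)\,t^{1-|\alpha|}F(\pi\setminus\alpha,\alpha)
 =\EE_t\sum_{B\in\pi}\,\sum_{\alpha\in\Pi(B)}\omega(\alpha)F(\pi\setminus\{B\},\alpha).
\end{equation}

\begin{lemma}\label{lem:first}
If $t>1$, then $\PP_t(A)\,\PP_t(A^c)\leq\frac t{t-1}\,n^2\,\EE_t[N\one_{\partial A}]$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:represent} with $f=\one_A$ and $h_v=D_{\{v\}}f$. For $|U|=s$ it gives
\[
 \Psi_U(\rho)=(-1)^{s-1}s!\sum_{\alpha\in\Pi(U)}p(\alpha)\,\big(1-\fix(\alpha)\big)\,f(\rho\cup\alpha).
\]
This is zero for $s=1$. For $s\geq2$, (P3) and the Cauchy-Schwarz inequality show that
\[
 \Psi_U(\rho)^2\leq s!^2\sum_{\alpha\in\Pi(U)}p(\alpha)\big(f(\rho\cup\alpha)-f(\rho\cup\hat0_U)\big)^2.
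\]
Pass from $\alpha$ to $\hat0_U$ by detaching the vertices of $U$ in increasing order. If $f$ takes different values at the two ends, then one of the partitions on the way lies in $\partial A$. Hence
\[
 \Psi_U(\rho)^2\leq s!^2\sum_{\alpha\in\Pi(U)}\omega(\alpha)\,\one_{\partial A}(\rho\cup\alpha).
\]
Insert this in Theorem~\ref{thm:variance}, use $\gamma_s\geq1-1/t$ and $s\leq n$, and apply \eqref{eq:merge}.
\end{proof}

\subsection{A second moment bound}
The function $N$ can be exponentially large. However, its second moment is polynomially bounded.

\begin{lemma}\label{lem:second}
For $t\geq1$ and every integer $j$, we have $\EE_t[N^2\one_{K\leq j}]\leq5n^5\,\PP_t(K\leq j)$.
\end{lemma}

\begin{proof}
Write $\rho=\pi\setminus\{B\}$. By \eqref{eq:merge},
\[
 \EE_t[N^2\one_{K\leq j}]=\EE_t\sum_{B\in\pi}\,\sum_{\alpha\in\Pi(B)}\omega(\alpha)\,N(\rho\cup\alpha)\,\one_{|\rho|+|\alpha|\leq j}.
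\]
An element of $\mathcal M(\rho\cup\alpha)$ is the union of a subset of $\alpha$ and a set $\beta\subseteq\rho$, where $\beta$ is empty or lies in $\mathcal M(\rho)$. By \eqref{eq:omega}, its contribution to $N(\rho\cup\alpha)$ is at most $n$ in the first case and at most $n\,\omega(\beta)t^{1-|\beta|}$ in the second. Thus
\[
 N(\rho\cup\alpha)\leq n\,2^{|\alpha|}\big(1+N(\rho)\big).
\]
Define $\ell(B,k)$ to be $2^{|B|}$ for $k<j$, to be $2$ for $k=j$, and to be $0$ for $k>j$. This is non-increasing in $k$, and $2^{|\alpha|}\one_{|\rho|+|\alpha|\leq j}\leq\ell(B,|\pi|)$. Summing over $\alpha$ with \eqref{eq:omega}, we get $\EE_t[N^2\one_{K\leq j}]\leq n^2(X+Y)$, where
\[
 X=\EE_t\sum_{B\in\pi}\ell(B,|\pi|),\qquad Y=\EE_t\sum_{B\in\pi}\ell(B,|\pi|)\,N(\pi\setminus\{B\}).
\]
Lemma~\ref{lem:split} gives $X\leq(2n^2+2n)\,\PP_t(K\leq j)\leq3n^2\,\PP_t(K\leq j)$. For $Y$ we use \eqref{eq:merge} once more:
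\begin{align*}
 Y&=\EE_t\sum_{\beta\in\mathcal M(\pi)}\omega(\beta)\,t^{1-|\beta|}\sum_{B\in\pi\setminus\beta}\ell(B,|\pi|)\\
 &=\EE_t\sum_{C\in\pi}\,\sum_{\beta\in\Pi(C)}\omega(\beta)\sum_{B\in\pi\setminus\{C\}}\ell(B,|\pi|+|\beta|-1)
 \ \leq\ \EE_t\sum_{C\in\pi}|C|\sum_{B\in\pi}\ell(B,|\pi|)=nX.
\end{align*}
The claim follows since $3n^4(n+1)\leq5n^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Suppose first that $t\geq1+1/n$. Then $t/(t-1)\leq n+1\leq3n/2$. Since $K\leq j$ on $\partial A$, the Cauchy-Schwarz inequality gives
\[
 \big(\EE_t[N\one_{\partial A}]\big)^2\leq\PP_t(\partial A)\,\EE_t[N^2\one_{K\leq j}].
\]
So Lemmas~\ref{lem:first} and \ref{lem:second} prove the theorem with $45/4$ in place of $5000$. For $1\leq t<1+1/n$, apply this result with the parameter $1+1/n$ and use \eqref{eq:compare} for each of the six probabilities. The constant becomes $45e^6/4<5000$.
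\end{proof}

\section{The coefficients of the chromatic polynomial}\label{sec:coefficients}

We now cut $\Pa(V)$ according to the number of blocks. From here on, $M=2\cdot10^5\,n^{11}$.

\subsection{Approximate unimodality}

\begin{proposition}\label{prop:levels}
\begin{itemize}
\item[(i)] If $j\leq m$, then $\sum_{i\leq j}a_i\leq Ma_j$.
\item[(ii)] If $m\leq j\leq n$, then there is $t_j\in[1,n^2]$ such that $j$ is a median of $K$ under $\PP_{t_j}$ and $\sigma(t_j)\leq Ma_jt_j^{\,j}$. For $j=m$ one can take $t_j=1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $A=\{K\leq j\}$ we have $\partial A\subseteq\{K=j\}$. So Theorem~\ref{thm:iso} gives
\[
 \PP_t(K\leq j)\,\PP_t(K>j)^2\leq5000\,n^{11}\,\PP_t(K=j).
\]
If $\PP_t(K\geq j)\geq1/2$, then $\PP_t(K=j)\geq1/4$ or $\PP_t(K>j)\geq1/4$. In both cases
\begin{equation}\label{eq:level}
 \PP_t(K\leq j)\leq\tfrac12M\,\PP_t(K=j).
\end{equation}
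With $t=1$, this proves (i) and the case $j=m$ of (ii).

A partition with $n-r$ blocks is the partition into components of a forest with $r$ edges. Therefore
\begin{equation}\label{eq:larget}
 \sigma(t)\leq t^n(1+1/t)^{\binom n2}\leq e^{1/2}\,t^n\qquad\text{for }t\geq n^2.
\end{equation}
Let $m<j\leq n$. The probability $\PP_t(K\geq j)$ is at most $1/2$ for $t=1$, and by \eqref{eq:larget} it exceeds $1/2$ for $t=n^2$. So it equals $1/2$ for some $t=t_j$ in between. Then $\PP_t(K\leq j)\geq1/2$, and (ii) follows from \eqref{eq:level}.
\end{proof}

\begin{theorem}\label{thm:unimodal}
Let $H$ be any hypergraph, and define
\[
 u_k=\sum_{i\leq k}a_i\quad\text{for }0\leq k<m,\qquad u_k=\inf_{t\geq1}\sigma(t)\,t^{-k}\quad\text{for }m\leq k\leq n.
\]
Then $u_0\leq\cdots\leq u_m\geq\cdots\geq u_n$, the sequence $u_m,\ldots,u_n$ is log-concave, and
\[
 a_k\leq u_k\leq Ma_k\qquad\text{for all }k.
\]
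In particular, $a_j\geq\min(a_i,a_l)/M$ whenever $i<j<l$.
\end{theorem}

\begin{proof}
The bound $a_k\leq u_k$ is clear, and $u_k\leq Ma_k$ is Proposition~\ref{prop:levels}. The sequence $u_m,\ldots,u_n$ is an infimum of non-increasing geometric sequences, so it is non-increasing and log-concave. Finally, $u_{m-1}<\sigma(1)/2<\sum_{i\geq m}a_i\leq u_m$.
\end{proof}

\subsection{Distant coefficients}
The factor $M$ disappears when we compare coefficients whose indices are not too close.

\begin{theorem}\label{thm:distant}
For every hypergraph and every $t\geq1$ we have $\Var_tK\leq6n\log n$. Moreover, there is an absolute constant $C$ such that, with $d=C\sqrt n\,(\log n)^{3/2}$,
\[
 a_i\leq a_j\qquad\text{if}\quad i+d\leq j\leq m\quad\text{or}\quad m\leq j\leq i-d.
\]
\end{theorem}

\begin{proof}
Put $\Lambda=6n\log n$. Let $F\colon\ZZ\to\RR$ be $1$-Lipschitz and constant on $[j,\infty)$. We claim that
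\begin{equation}\label{eq:lipschitz}
 \Var_tF(K)\leq\Lambda\,\PP_t(K\leq j).
\end{equation}
Let $T$ be the shift operator, $(TF)(k)=F(k+1)$. Use Lemma~\ref{lem:represent} with $f=F(K)$ and $h_v(\rho)=\frac12((1+T)F)(|\rho|)$. By (P2), for $|U|=s$ the number $(-1)^{s-1}\Psi_U(\rho)$ is the value at $|\rho|$ of
\[
 \Big(T^{(s)}-\frac s2\,T^{(s-1)}(1+T)\Big)F=\frac{2-s}{2}\,T^{(s-1)}(T-1)F.
\]
This vanishes for $s=2$, so Theorem~\ref{thm:variance} applies even when $t=1$. A singleton block of $\pi$ contributes at most $1/4$ to the sum in that theorem, and nothing unless $|\pi|\leq j$. For $s\geq3$, the polynomial $T^{(s-1)}$ is divisible by $T$, and its coefficients are non-negative with sum $(s-1)!$. As $\gamma_s\geq1/4$, a block of size $s\geq3$ contributes at most $s^2$, and nothing unless $|\pi|<j$. Now Lemma~\ref{lem:split} gives \eqref{eq:lipschitz}. The choice $F(k)=\min(k,n)$ shows that $\Var_tK\leq\Lambda$.

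Let $j\leq m$. Take $t=1$, $w=\lceil2\sqrt\Lambda\,\rceil$ and $F(k)=\min(\max(j-k,0),w)$. Then
\[
 \Var_1F(K)\geq w^2\,\PP_1(K\leq j-w)\,\PP_1(K\geq j)\geq2\Lambda\,\PP_1(K\leq j-w).
\]
By \eqref{eq:lipschitz}, $\PP_1(K\leq j-w)\leq\frac12\PP_1(K\leq j)$. Iterating this and using Proposition~\ref{prop:levels}(i), we get $a_i\leq2^{-r}Ma_j$ for $i\leq j-rw$. So $a_i\leq a_j$ if $j-i\geq w\lceil\log M\rceil$.

Let $m\leq j\leq i$, and put $t=t_j$ and $\theta=\Lambda^{-1/2}$. Since $j$ is a median under $\PP_t$, we have $\EE_tK\leq j+\sqrt\Lambda$. The first two derivatives of $x\mapsto\ln\sigma(e^x)$ are the mean and the variance of $K$ under $\PP_{e^x}$. Hence $\sigma(te^\theta)\leq\sigma(t)\,e^{\theta j+3/2}$, and Proposition~\ref{prop:levels}(ii) gives
\[
 a_i\leq\sigma(te^\theta)\,(te^\theta)^{-i}\leq e^{3/2-\theta(i-j)}\,\sigma(t)\,t^{-j}\leq e^{3/2-\theta(i-j)}Ma_j.
\]
So $a_i\leq a_j$ if $i-j\geq\sqrt\Lambda\,(3/2+\ln M)$.
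\end{proof}

\subsection{The $f$-vector}
Following \cite{BDK}, write $\chi_H(q)=\sum_{i=0}^nf_i\binom{q-1}{i}$. Pascal's rule gives $f_i=i!\,a_i+(i+1)!\,a_{i+1}$, where $a_{n+1}=0$. Since factorials are log-convex, the next result needs more than Theorem~\ref{thm:unimodal}.

\begin{corollary}\label{cor:fvector}
For every hypergraph, $f_j\geq\min(f_i,f_l)/((n+1)M)$ whenever $0\leq i<j<l\leq n$.
\end{corollary}

\begin{proof}
The case $\Pa(V)=\{\hat0_V\}$ is trivial. Otherwise $\kappa(t)=\EE_tK$ is strictly increasing with limit $n$. By Corollary~\ref{cor:additive},
\[
 t\,\kappa'(t)=\Var_tK\leq\frac{t}{t-1}\,\kappa(t),
\]
so $\kappa(t)/(t-1)$ is non-increasing for $t>1$. Choose $t_*$ with $\kappa(t_*)=t_*-1$, and put $k_*=\kappa(t_*)$. For $m\leq k<n$, the infimum defining $u_k$ is attained at $t=s_k$, where $s_k=1$ if $k\leq\kappa(1)$, and $\kappa(s_k)=k$ otherwise. It follows that $s_k\leq k+1$ for $k\leq k_*$ and $s_k\geq k+1$ for $k>k_*$. Therefore
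\begin{align*}
 u_{k-1}&\leq s_ku_k\leq(k+1)u_k&&\text{for }m<k\leq k_*,\\
 u_{k+1}&\leq u_k/s_k\leq u_k/(k+1)&&\text{for }\max(m,k_*)<k<n.
\end{align*}
Put $v_k=(k+1)!\,u_k$ for $k\leq\max(m,k_*)$, put $v_k=k!\,u_k$ for the remaining $k\leq n$, and put $v_{n+1}=0$. This sequence is non-decreasing on the first range and non-increasing after it, so it is unimodal. Then $(v_i+v_{i+1})$ is unimodal as well, and $f_i\leq v_i+v_{i+1}\leq(n+1)Mf_i$ by Theorem~\ref{thm:unimodal}.
\end{proof}

\section{Approximate counting}\label{sec:algorithm}

In this last section, $H$ is given by its vertex set and an oracle which decides whether a set is independent. A list of the edges provides such an oracle. An \emph{FPRAS} for a quantity is a randomized algorithm which, with probability at least $3/4$, returns it within a factor $1\pm\varepsilon$. Its running time must be polynomial in $n$, $1/\varepsilon$ and the bit length of the numerical input.

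\begin{theorem}\label{thm:fpras}
On the class of all hypergraphs, each of the following quantities has an FPRAS:
\begin{itemize}
\item[(i)] $\sigma(t)$ for rational $t\geq1$, and in particular the number of proper partitions;
\item[(ii)] $a_k$ for $m(H)\leq k\leq n$;
\item[(iii)] $\chi_H(q)$ for integers $q\geq m(H)$.
\end{itemize}
Within the same time bound, one can sample from $\PP_t$ up to total variation distance $\varepsilon$.
\end{theorem}

We use the following result of Lov\'asz and Simonovits \cite[Corollary 1.5]{LovaszSimonovits}. Consider a lazy reversible Markov chain on a finite set, with stationary law $\PP$. Let $J(A)$ be the stationary probability of a step from $A$ to $A^c$. Suppose that $0<\delta<1/2$ and that $J(A)\geq\phi\,(\PP(A)-\delta)$ whenever $\delta<\PP(A)\leq1/2$. If the initial law is at most $3\PP$, then after $r$ steps the total variation distance from $\PP$ is at most $3\delta+3(1-\phi^2/2)^r$.

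\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
\emph{The chain.} With probability $1/2$ do nothing. Otherwise choose an ordered pair $(v,w)$ of distinct vertices uniformly, and let $B$ be the block containing $w$. Do nothing unless $w=\min(B\setminus\{v\})$. In that case, detach $v$ if $v\in B$. If instead $\{v\}$ is a block and $B\cup\{v\}$ is independent, merge these two blocks with probability $1/t$.

This chain is lazy and reversible with respect to $\PP_t$. Each $\pi\in\partial A$ is the coarser end of a transition between $A$ and $A^c$, and this transition is made from $\pi$ with probability at least $1/(2n^2)$. So for $\PP_t(A)\leq1/2$, Theorem~\ref{thm:iso} gives
\[
 J(A)\geq\frac{\PP_t(\partial A)}{2n^2}\geq\frac{\PP_t(A)^2}{40000\,n^{13}}.
\]
We may thus take $\phi=\delta/(40000\,n^{13})$. From any initial law which is at most $3\PP_t$, the chain comes within distance $4\delta$ of $\PP_t$ in a number of steps polynomial in $n$ and $1/\delta$.

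\emph{Sampling.} If $t\geq n^2$, then by \eqref{eq:larget} the point mass at $\hat0_V$ is such an initial law. If $t<n^2$, choose $n^2=z_0>z_1>\cdots>z_r=t$ with $z_{i-1}\leq(1+1/n)z_i$ and $r=O(n\log n)$. Start at $\hat0_V$ and run the chains with the parameters $z_0,\ldots,z_r$ one after another. By \eqref{eq:compare} we have $\PP_{z_{i-1}}\leq3\PP_{z_i}$. Markov kernels do not increase total variation distance, so the final error is at most $4\delta(r+1)$.

\emph{Proof of} (i). This is the usual product estimator, as in \cite{JerrumSinclair}. For $z\geq n^2$ we have $\sigma(z)=z^n/\PP_z(K=n)$, and the denominator exceeds $1/2$. Moreover,
\[
 \sigma(z_i)/\sigma(z_{i-1})=\EE_{z_{i-1}}(z_i/z_{i-1})^K
\]
is the mean of a random variable with values in $[1/e,1]$. So polynomially many samples determine all these factors with relative error $O(\varepsilon/(r+1))$.

\emph{Proof of} (ii) \emph{and} (iii). Take the sequence $z_0>\cdots>z_r=1$, and put $y_k=\min_i\sigma(z_i)z_i^{-k}$. By Proposition~\ref{prop:levels}(ii) and the spacing of the $z_i$,
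\[
 y_k\leq eMa_k\quad\text{for }k\geq m,\qquad y_k\leq\sigma(1)\leq Ma_m\quad\text{for }k<m.
\]
Estimate every $\sigma(z_i)$ with relative error $\eta$, and every $\PP_{z_i}(K=k)$ with additive error $\eta$. For each $k$, choose the index $i$ which minimizes the estimate of $\sigma(z_i)z_i^{-k}$. Substituting the estimates in
\[
 a_k=\sigma(z_i)\,z_i^{-k}\,\PP_{z_i}(K=k)
\]
gives a number $\tilde a_k$ with $|\tilde a_k-a_k|=O(\eta\,y_k)$. This procedure does not require knowledge of $m$. For $k\geq m$ the relative error is $O(\eta M)$, which proves (ii). If $q\geq m$, then $0\leq(q)_k\leq(q)_m$ for $k<m$, and so
\[
 \Big|\sum_k\tilde a_k(q)_k-\chi_H(q)\Big|=O(\eta M)\Big(n\,a_m(q)_m+\sum_{k\geq m}a_k(q)_k\Big)=O(\eta nM)\,\chi_H(q).
\]
It suffices to let $\eta$ be a small constant multiple of $\varepsilon/(nM)$.
\end{proof}

We close with an example on the size of $m(H)$ and a remark on the range of $t$.

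\begin{example}
Let $G$ be a uniformly random graph on $n$ vertices, and fix $\delta>0$ and an integer $s\geq2$. With probability tending to $1$, every set of at least $\delta n$ vertices contains at least $cn^s$ independent sets of size $s$, where $c=c(\delta,s)>0$. Choose $r=\lfloor(1-\delta)n/s\rfloor$ disjoint sets of this kind one after another, and leave the other vertices as singletons. This gives at least
\[
 (cn^s)^r/r!=n^{(1-\delta)(1-1/s)n-o(n)}
\]
proper partitions. On the other hand, at most $2^nn^{n-k}$ partitions of an $n$-set have $k$ or more blocks. Hence $m(G)\leq(\delta+1/s+o(1))n$, and so $m(G)=o(n)$. Thus Theorem~\ref{thm:fpras}(iii) applies to almost all graphs with $o(n)$ colors, although their maximum degree is about $n/2$.
\end{example}

\begin{remark}
Unless $\mathrm{NP}=\mathrm{RP}$, the range $t\geq1$ in Theorem~\ref{thm:fpras}(i) is optimal up to a constant factor. Indeed, let $H$ be the complement of a cubic graph, and let $k\geq n/4$ be the least number of cliques which partition that cubic graph. A partition into cliques is determined by the edges inside its blocks, so $t^k\leq\sigma(t)\leq2^{3n/2}\,t^k$ for $0<t<1$. An approximation of $\sigma(t)$ therefore determines $k$ within a factor $1+O(1/|\log t|)$. Computing $k$ is Max SNP-hard \cite{Cerioli}. So, for every sufficiently small fixed rational $t>0$, an FPRAS for $\sigma(t)$ would imply $\mathrm{NP}=\mathrm{RP}$.
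\end{remark}

\end{document}
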